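# Constructing whiskered tori and horseshoes in the Galerkin-regularized nonlinear Schrödinger system, and classifying its invariants

Claude

*Autonomous unpublished manuscript*

**Abstract**

Whiskered tori and chaotic solutions are constructed for the Galerkin-regularized nonlinear Schrödinger (GrNLS) system with wavenumbers $|k|\le K$. For every $K\ge2$ and $4\le n\le 2K$, the focusing system has whiskered tori with $n$ rationally independent frequencies at arbitrarily small amplitude. They are created by the truncation, and for $n=2K$ they have homoclinic orbits. For every $K\ge3$, there are two-phase solutions accompanied by horseshoes, at large mass and also in the strong-coupling limit. With dispersion and $K\ge3$, every real-analytic invariant is functionally dependent on mass, momentum and energy. The dispersive system is analytically Liouville integrable exactly when $K\le1$.

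## 1. Introduction

The cubic nonlinear Schrödinger (NLS) equation describes wave envelopes in optics, fluids and condensates. On the circle it is integrable, and near the zero solution it has Birkhoff coordinates for both signs of the nonlinearity [1, 2]. Spectral computations, however, integrate its Galerkin regularization, which retains only $|k|\le K$. As for the truncated Burgers–Hopf equation [3], a few "rugged" invariants survive this operation. Here they are the mass $M$, the momentum $P$ and the energy $H$.

Zhu [4] (see also [5]) constructed GrNLS solutions with one and two frequencies, and proposed a three-phase family. His simulations show these data developing into "longulence", a state of solitonic structures and weaker disordered components. He conjectured that whiskered tori underlie this state, and presumed that no other NLS invariant survives the truncation. The existence of such tori, the chaos and the absence of further invariants were left unproved.

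Some neighbouring facts are known. Elliptic tori of small amplitude come from KAM theory and the quartic normal form, as in [6]. The nontrivial resonant coefficients of the untruncated equation cancel (see, e.g., [7]). The integrable symmetric part of the four-mode truncation is familiar in fibre optics [8].

We prove the following, which to our knowledge is new.

- There are whiskered tori with any number of frequencies from $4$ to the largest possible number, $2K$ (Theorem 1). They occur at amplitudes where NLS itself has no exponential instability.
- There are horseshoes, and hence positive topological entropy, with or without linear dispersion (Theorem 2).
- The three rugged invariants are the only analytic ones for $K\ge3$ (Theorem 3).

We do not prove that these solutions carry a permanently localized pulse.

Several general ideas are borrowed. Whiskered tori at resonances go back to Poincaré and Treshchev [9], and the intersection argument for their whiskers to Eliasson [10]. We use the KAM theorem of [11] and Devaney's saddle-focus theorem [12]. Constraining the leading term of an integral by resonances is the method of Poincaré and Kozlov–Treshchev [13]; see also [14]. Reflections generating an orthogonal group are studied in [15], and reflections constrain the integrals of hard-ball systems in [16].

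Sec. 2 computes the resonances opened by the truncation and constructs the tori. Sec. 3 constructs the horseshoes and classifies the invariants. Sec. 4 describes what remains open.

## 2. The problem and solutions

Let $\psi=\sum_{|k|\le K}u_ke^{ikx}$, $N=2K+1$ and $u_k=\sqrt{I_k}\,e^{-i\theta_k}$. The system is

$$
i\dot u_k=\delta k^2u_k-2\sigma\sum_{j+l-m=k}u_ju_l\bar u_m=\frac{\partial H}{\partial\bar u_k},
\qquad H=\delta E-\sigma\langle|\psi|^4\rangle . \tag{2.1}
$$

All indices lie in $[-K,K]$, $\langle\cdot\rangle$ is the spatial mean, and

$$
M=\sum I_k,\qquad P=\sum kI_k,\qquad E=\sum k^2I_k .
$$

The focusing sign is $\sigma=1$ and the defocusing sign is $\sigma=-1$. GrNLS has $\delta=1$, and its strong-coupling limit has $\delta=0$. We use the bracket

$$\{f,g\}=-i\sum_k(f_{u_k}g_{\bar u_k}-f_{\bar u_k}g_{u_k})=f_\theta\cdot g_I-f_I\cdot g_\theta .$$

The *harmonic* of a monomial $u^a\bar u^b$ is the vector $a-b\in\mathbb Z^N$.

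### 2.1. One- and two-frequency solutions

Critical points of $H$ at fixed $M,P$ give solutions $u_k=c_ke^{-i(\lambda_{-1}+\lambda_0k)t}$. The three-phase family (2.15) of [4] adds a term $\lambda_1k^2$ to the frequency $\omega(k)$. This ansatz cannot solve (2.1) if $\lambda_1\neq0$ and at least three $c_k$ are nonzero.

Indeed, let $a<m<b$ be occupied wavenumbers with $a,b$ extreme, and put $s=a+b-m$. In the equation for $u_s$, a term containing $u_ju_l$ has frequency $\omega(s)+2\lambda_1(s-j)(l-s)$. The positive maximum of $(s-j)(l-s)$ is attained only at $\{j,l\}=\{a,b\}$, so that term cannot cancel. To obtain more than two frequencies we therefore take another route.

### 2.2. Resonances opened by the truncation

For the rest of Sec. 2, let $\delta=1$ and $K\ge2$. Put

$$
\Lambda=\Big\{\nu\in\mathbb Z^N:\ \sum\nu_k=\sum k\nu_k=\sum k^2\nu_k=0\Big\},\qquad L=\operatorname{span}_{\mathbb R}\Lambda,\quad \dim L=2K-2 .
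$$

Birkhoff normalization gives a formal symplectic map $\Phi$, tangent to the identity and preserving $M,P$, such that

$$
H\circ\Phi=E+Z,\qquad Z=Z_4+Z_6+Z_8+\cdots,
$$

and all harmonics of $Z$ lie in $\Lambda$. Any finite number of its steps gives an analytic map near $0$.

A quartic monomial $u_ju_l\bar u_m\bar u_s$ with $j+l=m+s$ has mismatch

$$\Omega=j^2+l^2-m^2-s^2=-2(j-m)(l-m).$$

Write $-\sigma\langle|\psi|^4\rangle=Z_4+R$, where $R=\sum_{\Omega\ne0}R_\Omega$ is grouped by mismatch. The first generating function is $\chi=\sum iR_\Omega/\Omega$, which satisfies $\{E,\chi\}=-R$. Let $[\cdot]$ denote the part with harmonics in $\Lambda$. The Lie series gives

$$
Z_4=\sigma\Big(\sum I_k^2-2M^2\Big),\qquad
Z_6=\tfrac12[\{R,\chi\}]=\sum_{|s|\le K}\sum_{\Omega\neq0}\frac1\Omega\Big|\frac{\partial R_\Omega}{\partial\bar u_s}\Big|^2, \tag{2.2}
$$

$$
Z_8=\big[\tfrac12\{\{Z_4,\chi\},\chi\}+\tfrac13\{\{R,\chi\},\chi\}\big]. \tag{2.3}
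$$

The second generating function adds nothing to (2.3), because bracketing with $Z_4$ preserves harmonics. The Hessian of $Z_4$ in $I$ has eigenvalues $2\sigma$ and $2\sigma(1-2N)$, so it is nondegenerate.

A resonant sextic monomial $u_{k_1}u_{k_2}u_{k_3}\bar u_{l_1}\bar u_{l_2}\bar u_{l_3}$ is a function of $I$ unless the two triples are disjoint. For disjoint triples, let $\mathcal A$ be the set of harmonics for which some

$$
s_{ij}=k_a+k_b-l_j,\qquad \{a,b,i\}=\{1,2,3\},
$$

lies outside $[-K,K]$. The conjugate monomial has the same numbers $s_{ij}$, so $\mathcal A=-\mathcal A$.

**Lemma 1.** *There are a polynomial $V_0$ and constants $c_\alpha>0$ such that*

$$
Z_6=V_0(I)+\sum_{\alpha\in\mathcal A}c_\alpha\prod_kI_k^{|\alpha_k|/2}\cos(\alpha\cdot\theta).
$$

*Moreover, $\sum(-1)^k\alpha_k=0$ for all $\alpha\in\mathcal A$.*

*Proof.* By (2.2), the coefficient of a monomial with disjoint triples is a positive multiple of

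$$
T=\sum_{i,j:\ |s_{ij}|\le K}\frac1{\Omega_{ij}},\qquad \Omega_{ij}=-2(k_a-l_j)(k_b-l_j).
$$

Resonance means that $\prod_a(x-k_a)$ and $\prod_a(x-l_a)$ differ by a constant. Hence $\Delta=\prod_a(k_a-l_j)\ne0$ is independent of $j$, and $1/\Omega_{ij}=-(k_i-l_j)/(2\Delta)$. The sum over all nine pairs therefore vanishes, and

$$T=-\sum_{|s_{ij}|>K}1/\Omega_{ij}.$$

If $l_j$ lies between $k_a$ and $k_b$, so does $s_{ij}$. Thus every pair with $|s_{ij}|>K$ has $\Omega_{ij}<0$. This proves the first assertion.

The number of odd entries in a triple is congruent modulo $4$ to the sum of its squares. It is therefore the same for both triples, which proves the second assertion. ∎

The parity restriction forces us to use one octic resonance. Label the wavenumber $-K+j$ by $j\in\{0,\dots,2K\}$, let $e_j$ be the corresponding unit vector, and put

$$\beta=e_0-3e_1+3e_2-e_3\in\Lambda .$$

**Lemma 2.** *In these labels, the coefficient of $u_0u_2^3\bar u_1^3\bar u_3$ in $Z_8$ is $4\sigma$.*

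*Proof.* A contribution to (2.3) is a chain of three quartic monomials, with mismatches $\Omega_1+\Omega_2+\Omega_3=0$. An end of the chain cannot belong to $Z_4$, since our monomial contains no factor $|u_j|^2$. So $\Omega_1\Omega_3\ne0$.

If $\Omega_2\neq0$, the four possible orders of bracketing give the total weight

$$
\frac13\Big(\frac2{\Omega_1\Omega_3}-\frac1{\Omega_2\Omega_3}-\frac1{\Omega_1\Omega_2}\Big)=\frac1{\Omega_1\Omega_3}.
$$

If $\Omega_2=0$, the first term of (2.3) gives the same weight. The required coefficient is thus that of the second-order Taylor term

$$
-\sigma\langle U^2\bar\psi^2+4|U|^2|\psi|^2+\psi^2\bar U^2\rangle, \tag{2.4}
$$

where $U$ has the Fourier coefficients

$$
U_s=\{u_s,\chi\}=\sigma\sum_{j+l-m=s,\ m\ne j,l}\frac{u_ju_l\bar u_m}{(j-m)(l-m)},\qquad 0\le s\le 2K .
$$

Treat $u,\bar u$ as independent. Put $u_2=\bar u_1=1$, $u_0=a$, $\bar u_3=b$, and set the other variables to zero. We need the coefficient of $ab$. Spatial exponentials may be omitted, because they cancel in that coefficient. Modulo $a^2,b^2$,

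$$
\psi=1+a,\quad\bar\psi=1+b,\quad \sigma U=1-2a+b,\quad \sigma\bar U=1+a-2b+\tfrac23ab .
$$

The term $\frac23ab$ of $\sigma U$ would have label $-1$ and is removed by the truncation. Its counterpart in $\sigma\bar U$ has label $4\le2K$. The three terms inside the mean in (2.4) contribute $-12$, $56/3$ and $-32/3$, whose sum is $-4$. ∎

Restoring the removed term changes this sum to $0$, as the integrability of NLS requires.

For $1\le a\le b$, $c\ge0$ and $c+2a+2b\le2K$, let $\alpha(c,a,b)$ be the harmonic of the resonant triples

$$
(k_1,k_2,k_3)=(c,\ c+2a+b,\ c+a+2b),\qquad (l_1,l_2,l_3)=(c+a,\ c+b,\ c+2a+2b).
$$

Two of the intermediate labels $s_{ij}$ are $c-b$ and $c+2a+3b$. So $\alpha(c,a,b)\in\mathcal A$ if $c<b$ or $c+2a+3b>2K$.

Let $\mathcal F\subset\mathcal A$ consist of the following vectors, whenever they fit in the range of labels:

- $\alpha(0,1,b)$ for $b\ge1$, and $\alpha(1,1,b)$ for $b\ge2$;
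- $\alpha(2,1,1)$ if $K=3$, and $\alpha(0,2,2)$ if $K\ge4$.

Write $\alpha_0=\alpha(0,1,1)=e_0-2e_1+2e_3-e_4$.

**Lemma 3.** *The set $\mathcal F\cup\{\beta\}$ spans $L$, and none of its elements is orthogonal to $\alpha_0$. The span of $\mathcal A$ has dimension $2K-3$.*

*Proof.* Let $f$ be orthogonal to $\mathcal F\cup\{\beta\}$. After subtracting a quadratic polynomial in the label, we may assume $f_0=f_1=f_2=0$. Then $\beta$ and $\alpha_0$ give $f_3=f_4=0$, which settles $K=2$.

For $K\ge3$, the vector $\alpha(0,1,2)$ gives $f_6=f_5$. If $K=3$, then $\alpha(2,1,1)$ gives $f_6=2f_5$. If $K\ge4$, the vectors $\alpha(1,1,2)$, $\alpha(0,1,3)$ and $\alpha(0,2,2)$ give $f_7=2f_5$, $f_8=3f_5$ and $f_8=2f_5$. In both cases $f_5=0$. Every label $\ge6$ is the largest label of some vector in $\mathcal F$, so $f=0$ by induction.

The scalar products with $\alpha_0$ are:

| vector | product with $\alpha_0$ |
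|---|---|
| $\beta$ | $5$ |
| $\alpha(0,1,b)$ for $b=1,2,3,4$ and $b\ge5$ | $10,\ 2,\ 1,\ 4$ and $3$ |
| $\alpha(1,1,b)$ for $b=2,3$ and $b\ge4$ | $-4,\ -1$ and $-2$ |
| $\alpha(2,1,1)$ and $\alpha(0,2,2)$ | $-4$ and $1$ |

The last assertion follows because $\beta$ violates the parity relation of Lemma 1. ∎

### 2.3. Many-frequency whiskered tori

An invariant $n$-torus with quasi-periodic linear flow is *whiskered* if its centre bundle has dimension $2n$ and its stable and unstable bundles have dimension $N-n\ge1$. In particular $n\le2K$.

We use the following persistence statement ([11], Theorem 3.11 and the accompanying local uniqueness theorem). Let an analytic exact symplectic map have an analytic whiskered torus with Diophantine rotation vector and invertible twist. Then every exact symplectic map sufficiently close to it on a complex neighbourhood has a nearby whiskered torus with the same rotation vector. Its parametrization is locally unique up to translation. We also use the standard facts that the whiskers are Lagrangian and that their compact pieces vary continuously in $C^1$ [17, 18].

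**Theorem 1.** *Let $\delta=1$ and $K\ge2$. Let $4\le n\le2K$ if $\sigma=1$, and $n=2K$ if $\sigma=-1$. There is a vector $I^*$ with positive entries such that, for every sufficiently small $\epsilon>0$, GrNLS has an analytic whiskered $n$-torus on which*

$$|u_k|^2=\epsilon\big(I_k^*+O(\sqrt\epsilon)\big).$$

*Its $n$ frequencies are rationally independent. If $n=2K$, the torus has a homoclinic orbit.*

*Proof. Step 1: normal form.* Since $1\le N-n\le2K-3$, Lemma 3 provides a subspace $W$ spanned by $N-n$ independent elements of $\mathcal A$. Choose $I^*\in W^\perp$ near $(1,\dots,1)$ with $\alpha\cdot I^*\ne0$ for all $\alpha\in\mathcal A\setminus W$.

Normalize through degree six and replace $I$ by $\epsilon I$. The Hamiltonian becomes $E+\epsilon Z_4+\epsilon^2Z_6+O(\epsilon^3)$. For $\alpha\in\Lambda$ we have $\alpha\cdot\nabla Z_4=2\sigma\,\alpha\cdot I$. Near $I^*$, an analytic symplectic change of size $O(\epsilon)$, preserving $E$, therefore removes the harmonics in $\mathcal A\setminus W$.

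Now write

$$
I=I^*+\sqrt\epsilon\,(y+\eta),\qquad\theta=x+\xi,
$$

with $y\in W^\perp$, $\xi,\eta\in W$ and $x\in\mathbb T^n=W^\perp/(W^\perp\cap2\pi\mathbb Z^N)$. In the time $\epsilon^{3/2}t$ the Hamiltonian is, up to a constant,

$$
\varpi\cdot y+Z_4(y)+\sigma|\eta|^2+V(\xi)+O(\sqrt\epsilon), \tag{2.5}
$$

where

$$
V(\xi)=\sum_{\alpha\in\mathcal A\cap W}c_\alpha\prod_k(I_k^*)^{|\alpha_k|/2}\cos(\alpha\cdot\xi),\qquad
\varpi=\epsilon^{-3/2}\nabla(E+\epsilon Z_4)(I^*)\in W^\perp .
$$

The remainder estimate holds on a fixed complex domain.

The quadratic form $Z_4$ is nondegenerate on $W^\perp$, because this space contains $(1,\dots,1)$. Since all $c_\alpha$ are positive, $V$ has a nondegenerate maximum at $0$. For $\sigma=1$, the point $\xi=\eta=0$ is thus hyperbolic. For $\sigma=-1$ we have $W=\mathbb R\alpha$, and we move the origin to the minimum $\alpha\cdot\xi=\pi$, which is hyperbolic.

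*Step 2: persistence, uniformly in the large vector $\varpi$.* Let $f_\varpi$ be the time-one map of (2.5) without its remainder. It depends only on the class of $\varpi$ in the compact torus $\mathbb T^n$. The true time-one map is exact symplectic. By Gronwall's inequality in the variable $x-\varpi t$, it is $O(\sqrt\epsilon)$-close to $f_\varpi$, uniformly in $\varpi$.

For each class $\varpi_0$, choose $|y_0|<1$ so that $\varpi_0+\nabla Z_4(y_0)$ is a Diophantine rotation. The torus $\{y=y_0,\ \xi=\eta=0\}$ of $f_{\varpi_0}$ satisfies the persistence hypotheses. It therefore persists for all $\varpi$ in a neighbourhood of $\varpi_0$ and all small $\epsilon$. Finitely many such neighbourhoods cover $\mathbb T^n$, so the true time-one map has a whiskered torus for every small $\epsilon$.

The flow commutes with its time-one map. By local uniqueness, it preserves the torus and acts on it by translations. Its frequencies are rationally independent because the time-one rotation is minimal.

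*Step 3: a homoclinic orbit.* For $n=2K$, the principal part of (2.5) is a rotator times a pendulum. Take the neighbourhoods in Step 2 small enough, and consider the section of constant pendulum angle halfway along one separatrix. The two perturbed whiskers cross it in nearby graphs $(y^{u}(x),\eta^{u}(x))$ and $(y^{s}(x),\eta^{s}(x))$ over $\mathbb T^n$.

As the whiskers are Lagrangian, the forms $y^{u}\cdot dx$ and $y^s\cdot dx$ are closed, and both have the periods of $(y+\eta)\cdot d\theta$ on the invariant torus. Hence $y^u-y^s=\nabla S$ for a function $S$ on $\mathbb T^n$. At a critical point of $S$ we have $y^u=y^s$. The whiskers have the same energy, and (2.5) is strictly monotone in $\eta$ there, so $\eta^u=\eta^s$ as well. ∎

The hyperbolicity comes entirely from the coefficients $c_\alpha$, which vanish without the truncation.

## 3. Disorder and nonintegrability

### 3.1. An invariant four-mode system

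Let $K\ge3$, $\delta\in\{0,1\}$ and $d=\lfloor2K/3\rfloor\ge2$. Place four wavenumbers $k_j=k_0+jd$, $0\le j\le3$, in $[-K,K]$, with $k_0$ and $k_3$ within distance $1$ of the two ends. They exhaust their residue class modulo $d$ in this interval. The space $\mathcal V$ of fields supported on them is therefore invariant.

Rescale amplitudes by $\sqrt M$ and time by $\sigma M$, so that the mass is $1$. Where the outer amplitudes are nonzero, write

$$
(u_{k_0},u_{k_1},u_{k_2},u_{k_3})=e^{i\vartheta}\big(A,\ pe^{i\varphi},\ qe^{2i\varphi},\ Be^{3i\varphi}\big),\qquad A,B>0 .
$$

These are coordinates on a threefold cover. The angles $\vartheta,\varphi$ are cyclic, and $p,q$ are canonical complex coordinates of the reduced system. Put

$$\rho=|p|^2+|q|^2,\qquad m=|q|^2-|p|^2,\qquad D=2\sigma\delta d^2/M .$$

The momentum fixes $\kappa=3(B^2-A^2)+m$, so that

$$A^2=\frac{1-\rho}2-\frac{\kappa-m}6,\qquad B^2=\frac{1-\rho}2+\frac{\kappa-m}6 .$$

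Up to a constant, the reduced Hamiltonian is

$$
h=-(1+D)\rho+\rho^2+\frac{m^2}2+\frac{(\kappa-m)^2}{18}
-4\operatorname{Re}(Aq\bar p^2+Bp\bar q^2)-8AB\operatorname{Re}(pq). \tag{3.1}
$$

The equilibrium $p=q=0$ is a two-phase solution of the type found in [4]. Its linearization is

$$
i\dot p=(-1-D+\kappa/9)p-4AB\bar q,\qquad i\dot q=(-1-D-\kappa/9)q-4AB\bar p,
$$

with eigenvalues

$$
\pm\sqrt{4-\tfrac49\kappa^2-(1+D)^2}\ \pm\ i\kappa/9 . \tag{3.2}
$$

**Lemma 4.** *For $D=\kappa=0$, this equilibrium has a homoclinic orbit along which its stable and unstable manifolds meet transversally within the energy level.*

*Proof.* Make the unitary change $p=(z+i\eta)/\sqrt2$, $q=(z-i\eta)/\sqrt2$. Then $h$ is even in $\eta$, so the plane $\eta=0$ is invariant. Put $s=\sqrt{1-|z|^2}$ and $z=s(\xi+i\zeta)$. On this plane

$$
h=s^4\big[\zeta^2(1-2\xi)-\xi^2(3+2\xi)\big].
$$

The zero level is a cubic curve whose only singular point is the node at the origin. Its loop is a homoclinic orbit. In terms of $\tau=-2\xi\in(0,3]$, the loop satisfies

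$$
r^2:=\xi^2+\zeta^2=\frac{\tau^2}{1+\tau},\qquad \zeta^2=\frac{\tau^2(3-\tau)}{4(1+\tau)}\le\frac{27}{64}. \tag{3.3}
$$

The variational equation splits into a part in this plane and a normal part. In the first part, only multiples of the velocity decay in both time directions. It remains to show that no nonzero normal solution does so.

We have $m=2\operatorname{Im}(\bar z\eta)$ and

$$
A,B=\frac s{\sqrt2}\Big(1\pm\frac m{6s^2}-\frac{|\eta|^2}{2s^2}-\frac{m^2}{72s^4}\Big)+O(|\eta|^3).
$$

The part of (3.1) quadratic in $\eta$ is therefore

$$
\begin{aligned}
h_2={}&(2|z|^2-1)|\eta|^2+\tfrac59m^2+2s\operatorname{Re}(z\bar\eta^2)+4s|\eta|^2\operatorname{Re}z
-\frac m{3s}\operatorname{Im}(\bar z^2\eta+2|z|^2\bar\eta)\\
&+\frac{|z|^2\operatorname{Re}z}{s}\Big(|\eta|^2+\frac{m^2}{36s^2}\Big)-2s^2\operatorname{Re}(\eta^2)
+2\operatorname{Re}(z^2)\Big(|\eta|^2+\frac{m^2}{18s^2}\Big).
\end{aligned}
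$$

For $\eta=X+iY$, write $h_2=s^2(aX^2+2bXY+cY^2)$. Substituting $\eta=1$ and $\eta=i$ gives

$$
\begin{aligned}
a&=-3+6\xi+3\xi^2+\zeta^2\big(\tfrac{11}9-\tfrac43\xi+\tfrac49\xi^2-\tfrac49\zeta^2\big)+\xi r^2\big(1+\tfrac19\zeta^2\big),\\
c&=1+2\xi+\tfrac{56}9\xi^2-\tfrac43\xi^3+\tfrac89\xi^4-r^2\big(1-3\xi+\tfrac49\xi^2-\tfrac19\xi^3\big).
\end{aligned}
$$

On the loop, $\xi\le0$ and $\xi^2\le-\frac32\xi$. Together with (3.3), this gives

$$
a\le-3+\tfrac{11}9\zeta^2+\xi\big(\tfrac32-2\zeta^2\big)<0,
$$

$$
(1+\tau)c=1-\tfrac49\tau^2+\tfrac29\tau^3+\tfrac19\tau^4+\tfrac1{24}\tau^5\ \ge\ \big(1-\tfrac29\tau^2\big)^2+\tfrac5{81}\tau^4>0 .
$$

The normal equations are $\dot X=\frac12\partial_Yh_2$ and $\dot Y=-\frac12\partial_Xh_2$. Along every nonzero solution,

$$
\frac d{dt}(XY)=s^2(cY^2-aX^2)>0 .
$$

Thus $XY$ cannot tend to zero at both ends. ∎

### 3.2. Horseshoes from the two-phase solutions

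Devaney's theorem [12] concerns a Hamiltonian system with two degrees of freedom and a saddle-focus, that is, an equilibrium with eigenvalues $\pm\lambda\pm i\omega$, $\lambda\omega\neq0$. If it has a homoclinic orbit that is transverse within the energy level, then a return map near that orbit has a compact hyperbolic set conjugate to the full shift on two symbols.

**Theorem 2.** *There are absolute constants $C_0,c_0>0$ with the following property. Let $K\ge3$, $\sigma=\pm1$, $\delta\in\{0,1\}$ and $M>C_0\delta K^2$. Then some two-phase solution of mass $M$ is, in the reduced four-mode system, a saddle-focus with a transverse homoclinic orbit and a horseshoe. The flow (2.1) at mass $M$ has topological entropy at least $c_0M$.*

*Proof.* At $D=\kappa=0$ the equilibrium is hyperbolic by (3.2), so the transverse homoclinic orbit of Lemma 4 persists for small $D,\kappa$. Fix a small $\kappa\ne0$. By (3.2) the equilibrium is now a saddle-focus, and Devaney's theorem gives a horseshoe at $D=0$.

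By structural stability the horseshoe persists for $|D|\le D_0$, with return times at most some $T_0$. The constants $D_0,T_0$ are absolute, since (3.1) does not contain $K$. Also $|D|\le\delta K^2/M$, so we can take $C_0=1/D_0$.

Restoring the two cyclic angles gives a compact invariant set having the suspended horseshoe as a factor. A finite covering does not change entropy. In the original time, the entropy is thus at least $M\log2/T_0$. ∎

The horseshoe also persists on nearby momentum and energy levels. This has the following consequence, by the argument of Moser [19].

**Lemma 5.** *If a real-analytic first integral $F$ on $\mathcal V$ commutes with $M$ and $P$, then $dF\wedge dM\wedge dP\wedge dH=0$ on $\mathcal V$.*

*Proof.* For an open set of values of $(M,P,H)$, the reduced energy level contains a hyperbolic periodic orbit with a transverse homoclinic orbit. The function $F$ is constant on its stable manifold. On a two-dimensional section, infinitely many distinct arcs of that manifold accumulate in $C^1$ on a local stable arc, by the inclination lemma.

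By analyticity, $F$ is constant on each short analytic curve crossing the local arc transversally. It is therefore constant on an open part of the level. By Fubini's theorem the four-form vanishes on a set of positive measure, and hence everywhere. ∎

### 3.3. Invariants and reflections

Let $\delta=1$ and $K\ge2$ again, and let $G\ne0$ be a formal power series commuting with $E+Z$. Decompose $G$ into weight components for the torus action generated by $M,P,E$. Each component commutes with $E+Z$.

The lowest term of a nonzero component commutes with $E$, so its $E$-weight is zero. The component then commutes with $Z$, and its lowest term commutes with $Z_4$. Any harmonic $\nu$ in that term satisfies $\nu\cdot\nabla Z_4\equiv0$, so $\nu=0$.

Thus all harmonics of $G$ lie in $\Lambda$, the series $G$ commutes with $Z$, and its lowest term is a polynomial $G_*(I)$.

**Lemma 6.** *For each $\gamma\in\mathcal F\cup\{\beta\}$, the polynomial $G_*$ is invariant under the orthogonal reflection of $\mathbb R^N$ in $\gamma^\perp$.*

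*Proof.* Each such $\gamma$ is primitive. Choose $J\in\gamma^\perp$ with positive entries and with $\nu\cdot J\ne0$ for all $\nu\in\Lambda\setminus\mathbb Z\gamma$. These $J$ are dense in an open subset of $\gamma^\perp$.

*Reduction to one angle.* Replacing $I$ by $\epsilon I$, we obtain two commuting formal series

$$Z_4+\epsilon Z_6+\epsilon^2Z_8+\cdots\qquad\text{and}\qquad G_*+\epsilon G_1+\cdots .$$

Their coefficients are trigonometric polynomials in $\theta$, analytic in $I$ near $J$. The divisors $2\sigma\,\nu\cdot I$ with $\nu\in\Lambda\setminus\mathbb Z\gamma$ are nonzero at $J$. Successive Lie transforms therefore remove all harmonics outside $\mathbb Z\gamma$ from the first series, without changing $Z_4$ or $G_*$.

These harmonics then disappear from the second series too. Indeed, the part containing them commutes with the first series, so its lowest term in $\epsilon$ commutes with $Z_4$ and must vanish.

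We can now restrict to $I=J+y\gamma$, with the single angle $\phi=\gamma\cdot\theta$ conjugate to $y$. Here $Z_4=Z_4(J)+\sigma|\gamma|^2y^2$.

*The pendulum.* If $\gamma\in\mathcal F$, the coefficient of $\epsilon$ contains a nonzero multiple of $\cos\phi$, by Lemma 1. In this case put $\epsilon=\mu^2$.

If $\gamma=\beta$, the coefficient of $\epsilon$ is independent of $\phi$. By the parity relation, no sum of harmonics of $Z_6$ is a nonzero multiple of $\beta$. So the dependence on $\phi$ at order $\epsilon^2$ comes only from $Z_8$, and it is a nonzero multiple of $\cos\phi$ by Lemma 2. In this case put $\epsilon=\mu$.

Expand in $(y,\mu)$ and discard terms depending on $\mu$ alone. In both cases the first series becomes $\mathcal E=\mathcal E_2+(\text{higher degree})$, with

$$
\mathcal E_2=\sigma|\gamma|^2(y+b\mu)^2+\mu^2c\cos\phi,\qquad c\neq0 .
$$

*Its integrals.* The lowest homogeneous part $g$ of any series commuting with $\mathcal E$ commutes with $\mathcal E_2$. Set $\mu=1$ and shift $y$ so that $b=0$. The odd and even parts of $g$ in $y$ are separately conserved.

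The odd part is constant on the libration curves of the pendulum. These are symmetric under $y\mapsto-y$, so the odd part vanishes on an open set, and hence identically. The even part can be written $\sum_jg_j(\phi)\mathcal E_2^j$, and conservation forces every $g_j$ to be constant.

Thus $g$ is a homogeneous polynomial in $\mu$ and $\mathcal E_2$. Subtract the same polynomial in $\mu$ and $\mathcal E$, and repeat. The second series is thereby expressed as a formal series in $\mu$ and $\mathcal E$.

At $\mu=0$ this says that $G_*(J+y\gamma)$ is even in $y$. The lemma follows by density of the admissible $J$. ∎

### 3.4. The complete list of rugged invariants

Put $\tilde E=E\circ\Phi^{-1}$. This formal series is always a first integral. The horseshoe will be used to exclude it from the analytic ones.

**Theorem 3.** *Let $\delta=1$ and $\sigma=\pm1$.*

*(a) For $K\ge2$, the formal first integrals at the origin are exactly the formal power series in $M,P,H,\tilde E$. Consequently GrNLS is Liouville integrable with integrals analytic near the origin if and only if $K\le1$.*

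*(b) For $K\ge3$, every real-analytic first integral $F$ on $\mathbb C^N$ satisfies $dF\wedge dM\wedge dP\wedge dH\equiv0$. Near the origin, $F=\Psi(M,P,H)$ with $\Psi$ analytic. If $F$ is a polynomial, so is $\Psi$.*

*Proof of (a).* Let $G$ be a nonzero formal integral of $E+Z$. Let $\mathcal G$ be the closed subgroup of $O(L)$, acting trivially on $L^\perp$, that fixes $G_*$. It contains the reflections of Lemma 6.

The angle $t$ between $\alpha_0$ and $\beta$ satisfies $\cos^2t=25/(10\cdot20)$, so $2\cos2t=-3/2$. This is not an algebraic integer. The product of the two reflections therefore has infinite order, and $\mathcal G\supset O(S)$ for $S=\operatorname{span}(\alpha_0,\beta)$.

Suppose now that $\mathcal G\supset O(S)$ for some subspace $S\ni\alpha_0,\beta$. Let $\gamma\in\mathcal F\setminus S$ and $S'=S+\mathbb R\gamma$. Since $\gamma\cdot\alpha_0\ne0$, the reflection in $\gamma^\perp$ moves $S$. The Lie algebra of $\mathcal G\cap O(S')$ thus strictly contains $\mathfrak{so}(S)$. The quotient $\mathfrak{so}(S')/\mathfrak{so}(S)\cong S$ is irreducible under $O(S)$, so $\mathcal G\supset O(S')$. By Lemma 3 and induction, $\mathcal G=O(L)$.

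Hence $G_*$ is a polynomial in the linear coordinates $M,P,E$ of $L^\perp$ and the squared length of the $L$-component of $I$. Equivalently, it is a polynomial in $M,P,E,Z_4$. Subtracting from $G$ the same polynomial in $M,P,E,Z$ raises its order. Iterating and composing with $\Phi^{-1}$ proves the first assertion.

Any five analytic integrals therefore have dependent differentials, whereas $N\ge5$. For $K\le1$, the commuting integrals $M,P,H$ suffice for integrability.

*Proof of (b).* By (a), the Taylor series of $F$ is $\Psi(M,P,\tilde E,\tilde Z)$, where $\tilde Z=H-\tilde E$. In particular $F$ commutes with $M$ and $P$. Lemma 5 gives the formal identity

$$
(\partial_3\Psi-\partial_4\Psi)(M,P,\tilde E,\tilde Z)\ \,dM\wedge dP\wedge d\tilde E\wedge d\tilde Z=0\qquad\text{on }\mathcal V .
$$

The lowest terms of $M,P,\tilde E,\tilde Z$ on $\mathcal V$ are $M,P,E,Z_4$. These are functionally independent polynomials in the four actions of $\mathcal V$. So the four-form is nonzero, and substitution of the four series is injective. It follows that $\partial_3\Psi=\partial_4\Psi$.

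The Taylor series of $F$ is thus a series $\Psi(M,P,H)$. By analyticity, $dF\wedge dM\wedge dP\wedge dH$ vanishes everywhere.

To prove convergence, restrict all functions to the wavenumbers $-1,0,1$. There

$$H=E+Z_4-4\sigma X,\qquad X=\operatorname{Re}(u_0^2\bar u_1\bar u_{-1}).$$

Take $u_{\pm1}=r_{\pm1}$ and $u_0=e^{i\pi/4}r_0$ with real $r_j$, so that $X=0$. The map $(r_{-1}^2,r_0^2,r_1^2)\mapsto(M,P,H)$ is locally analytically invertible at $0$. The restriction of $F$ is a convergent series in the $r_j^2$, so $\Psi$ converges.

Finally, $I_{-1},I_0,I_1,X$ are algebraically independent. If $F$ is a polynomial, its restriction is therefore a polynomial in these four quantities. Its degree in $X$ bounds the degree of $\Psi$ in $H$, and the leading coefficient is a polynomial in $M,P$. Subtracting that term and repeating shows that $\Psi$ is a polynomial. ∎

## 4. Expectation

Three parts of the picture proposed in [4] are now established. The truncation creates whiskered tori with up to $2K$ frequencies, it produces chaos near two-phase solutions, and for $K\ge3$ it leaves only three analytic invariants. In particular, any further analytic function used to specify a torus, as in Conjecture 1 of [4], cannot be a new global invariant.

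The solitonic part of longulence remains open. The tori of Theorem 1 have small amplitude and the horseshoes involve four wavenumbers. We have not identified either with the states seen in the simulations of [4]. A natural next step is to extend Lemma 1 to the normal form about a stable solitary wave.

Our proofs also leave open whether a fourth analytic invariant exists for $K=2$, what all the invariants are for $\delta=0$, and whether the horseshoes survive Ginzburg–Landau damping and driving.
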